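\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}

\begin{document}

\baselineskip=15.5pt

\title[Brauer group of the moduli of projective bundles]{A short
computation of the Brauer group of the moduli of
${\rm PGL}(r)$--bundles}
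\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Biswas and Hogadi on the Brauer
group of the moduli stack of stable ${\rm PGL}(r)$--bundles on a curve.
It rests on a dimension count in a vector space and a divisibility
argument on the Jacobian. No earlier result on Picard groups or Brauer
groups of moduli of bundles of higher rank is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

We work over an algebraically closed field $k$ of characteristic zero.
Fix a connected smooth projective curve $X$ of genus $g\geq 2$, a point
$x\in X(k)$, and an integer $r\geq 2$ with $(g,r)\neq(2,2)$. Fix also a
line bundle $\xi$ on $X$ of degree $d$, and put $\delta=\gcd(r,d)$.

Denote by $M$ the moduli space of stable vector bundles of rank $r$ and
determinant $\xi$. It is an irreducible smooth quasiprojective variety
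of dimension $(r^2-1)(g-1)$. The group $\Gamma$ of $r$--torsion points
of the Jacobian $J$ acts on $M$ by tensor product. Denote by $\sN$ the
moduli stack of stable ${\rm PGL}(r,k)$--bundles of topological type
$d\bmod r$, and by $N=M/\Gamma$ its coarse moduli space. We write $\Br$
for $H^2_{\text{\'et}}(-,\G_m)$. All the classes that we find on $M$ and
$\sN$ come from projective bundles, so the definition by Azumaya
algebras gives the same groups.

Our purpose is to give simpler proofs of the results of Biswas and
Hogadi \cite{BH}. The first of them, proved in Section \ref{sec2},
compares the stack with the space.

\begin{prop}\label{prop:coarse}
The morphism $\sN\to N$ is an isomorphism away from a closed subset of
codimension at least four, and $\Br(\sN)$ is thereby identified with the
Brauer group of the smooth locus of $N$.
\end{prop}

We will see that $\Pic(M)$ is infinite cyclic and that the regular
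functions on $M$ are constant. Let $\sL_0$ be the ample generator of
$\Pic(M)$. The pairs consisting of an element $\eta\in\Gamma$ and an
isomorphism $\sL_0\to\eta^*\sL_0$ form a central extension of $\Gamma$
by $k^*$; call its class $\nu\in H^2(\Gamma,k^*)$. Let $\sP_x$ be the
restriction to $\sN\times\{x\}$ of the universal projective bundle, and
let $\alpha\in\Br(\sN)$ be its class.

The main theorem of \cite{BH} is the following. We prove it in Section
\ref{sec4}.

\begin{theorem}\label{thm:main}
The class $\nu$ has order $\delta$, and there is an exact sequence
$$
0\longrightarrow H^2(\Gamma,k^*)/\langle\nu\rangle\longrightarrow
\Br(\sN)\stackrel{\tau}{\longrightarrow}\Z/\delta\Z\longrightarrow 0 .
$$
Here $\tau$ is the pullback to $\Br(M)$, which is cyclic of order
$\delta$, and $\tau(\alpha)=1$.
\end{theorem}

The same argument gives the next theorem (see Section \ref{sec5}).

\begin{theorem}\label{thm:alpha}
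\mbox{}
\begin{enumerate}
\item[(i)] The class $\alpha$ has order $r$ and does not depend on $x$.
\item[(ii)] The group $\Br(\sN)$ is isomorphic to
$(\Z/r\Z)^{g(2g-1)}$. The sequence of Theorem \ref{thm:main} splits
precisely when $\gcd(\delta,r/\delta)=1$.
\end{enumerate}
\end{theorem}

Part (i) is in \cite[Theorem 1.3]{BH}. The splitting criterion stated
there, $\delta=r$, is sufficient but not necessary, as the case
$\delta=1$ shows. Part (ii) corrects it.

In \cite{BH}, Theorem \ref{thm:main} is deduced by a spectral sequence
from three earlier theorems. These are the computations of $\Pic(M)$ in
\cite{DN}, of $\Br(M)$ in \cite{BBGN}, and of the Picard group of the
stack of ${\rm PGL}(r)$--bundles in \cite{BLS}. The last one uses
uniformization by the affine Grassmannian and the Pfaffian line bundle.
The order of $\alpha$ is found in \cite{BH} by a separate argument, with
moduli of twisted bundles over a field that is not algebraically closed.
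Biswas and Holla \cite{BHo} later treated all semisimple groups, for
$k=\mathbb C$ and $g\geq3$, using \cite{BLS} and the topology of loop
groups.

We keep the spectral sequence, which defines the maps in Theorem
\ref{thm:main}, and use none of the other results just listed. Let $\sS$
be the stack of stable bundles $E$ equipped with an isomorphism
$\det E\cong\xi$. Generating $E$ by $r+1$ sections shows that
$\Br(\sS)=0$ and $\Pic(\sS)\cong\Z$. A comparison with $J$ shows that
the obstruction to a $\Gamma$--linearization of the determinant line
bundle $D$ has order $r$. The simplification comes from the observation
that this forces $D$ to generate $\Pic(\sS)$ \emph{modulo $r$}, and that
nothing more is needed. We never identify a generator of a Picard group
or construct a descent of $D^r$. The orders of $\Br(M)$, $\nu$ and
$\alpha$ all follow from this one obstruction.

The individual tools are known. Section \ref{sec3} is a variant of the
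parametrization by extensions of $\xi$ by $\sO_X^{r-1}$ used in
\cite{DN,BBGN,BS}. The weight sequence \eqref{gerbe} and the quotient of
a gerbe by $\Gamma$ appear in \cite{BHo}. The product formula
\eqref{box} is a form of the one in \cite{BNR,DT}; for its use in
comparing theta groups when $\xi$ is trivial, see \cite[\S2]{Be}. Lemma
\ref{lem:order} is the analogue for stable bundles of
\cite[Proposition 3.1]{BLS}, whose proof also ends with a divisibility
on $J$, obtained there from a family of decomposable bundles. The
estimate in Section \ref{sec2} is in the spirit of
\cite[Theorem II.6]{Fa}.

Besides basic facts on stable bundles, \'etale cohomology \cite{Mi} and
abelian varieties \cite{Mu}, we use the following two general results.
\begin{itemize}
\item Removing a closed subset of codimension at least two from a smooth
$k$--variety does not change $H^q(-,\G_m)$ for $q\leq2$ (purity; see
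\cite[\S6]{Gr}).
\item An affine space over $k$ has trivial Picard and Brauer groups.
\end{itemize}

\section{Projective bundles with automorphisms}\label{sec2}

\'Etale locally on its base, a family of projective bundles on $X$ of
type $d\bmod r$ lifts to a family of vector bundles with determinant
$\xi$. Up to line bundles from the base, the lifts form a
$\Gamma$--torsor. This is the standard identification
\begin{equation}\label{quot}
\sN=[M/\Gamma].
\end{equation}
The later sections use nothing else from this one.

\begin{proof}[Proof of Proposition \ref{prop:coarse}]
Let $E\in M$ be fixed by a nontrivial $\eta\in\Gamma$, and choose an
isomorphism $f:E\to E\otimes\eta$. Conjugation by $f$ is an automorphism
$c$ of the bundle $\ad(E)$ of traceless endomorphisms, and it induces
the action of $\eta$ on $T_EM=H^1(X,\ad(E))$. We have $c^r=1$ because
$E$ is simple. Also $c\neq1$, for otherwise $f$ would be given by a
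nowhere vanishing section of $\eta$.

Write $\ad(E)=\ad(E)^c\oplus B$, where $B\neq0$ is the sum of the other
eigenbundles of $c$. On each fiber, $c$ is conjugation by a nonscalar
diagonalizable matrix, so $\rank B\geq2(r-1)$. The trace form makes $B$
self-dual, so $\deg B=0$. By Riemann--Roch, the $\eta$--invariant
subspace of $T_EM$ has codimension
$$
h^1(X,B)\geq(g-1)\rank B\geq2(g-1)(r-1)\geq4 .
$$
Hence $\Gamma$ acts freely on an invariant open subset $M^0\subset M$
whose complement has codimension at least four, and $\sN\to N$ is an
isomorphism over the smooth variety $M^0/\Gamma$. Purity on $M$ and the
Hochschild--Serre spectral sequence give $\Br(\sN)=\Br(M^0/\Gamma)$.
Purity on the smooth locus of $N$ finishes the proof.
\end{proof}

\section{Vector bundles generated by $r+1$ sections}\label{sec3}

Let $p:\sY\to\sZ$ be a $\mu_r$--gerbe over a connected Deligne--Mumford
stack. The group $\mu_r$ acts on a line bundle $L$ over $\sY$ by a
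character, its \emph{weight} $w(L)\in\Z/r\Z$. Since $p_*\G_m=\G_m$ and
$R^1p_*\G_m=\Z/r\Z$, the Leray spectral sequence gives an exact sequence
\begin{equation}\label{gerbe}
0\to\Pic(\sZ)\to\Pic(\sY)\stackrel{w}{\longrightarrow}\Z/r\Z
\to\Br(\sZ)\to\Br(\sY),
\end{equation}
in which $1\in\Z/r\Z$ goes to the Brauer class of the gerbe. If $V$ is a
nonzero vector bundle of weight one on $\sY$, then ${\mathbb P}(V)$
descends to $\sZ$ and represents this class.

Let $\sS$ be the stack of pairs $(E,u)$, where $E$ is a stable bundle of
rank $r$ and $u:\det E\to\xi$ is an isomorphism. It is a $\mu_r$--gerbe
over $M$, so it is an irreducible smooth Deligne--Mumford stack.

\begin{prop}\label{prop:S}
We have $H^0(\sS,\sO)=k$, $\Pic(\sS)\cong\Z$ and $\Br(\sS)=0$. Also
$H^0(M,\sO)=k$ and $\Pic(M)\cong\Z$.
\end{prop}

Tensoring by a fixed line bundle does not change $\sS$ or $M$ up to
isomorphism. So in this section we assume that $d\geq2rg$. Then
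$H^1(X,E)=0$ for all $E\in M$.

Consider the vector space $A=H^0(X,\xi)^{r+1}$. If the components of
$s=(s_0,\dots,s_r)\in A$ have no common zero, the exact sequence
$$
0\longrightarrow\xi^{-1}\stackrel{s}{\longrightarrow}\sO_X^{r+1}
\longrightarrow E_s\longrightarrow0
$$
defines a vector bundle $E_s$ with an isomorphism $\det E_s\cong\xi$.
Conversely, if $E$ has rank $r$, the kernel of a surjection
$\phi:\sO_X^{r+1}\to E$ is canonically $(\det E)^{-1}$. So giving such
an $s$ is the same as giving a triple $(E,u,\phi)$ with $\phi$
surjective, and this holds in families as well. Let $U\subset A$ be the
open subset where $E_s$ is a stable vector bundle.

\begin{lemma}\label{lem:codim}
The complement of $U$ in $A$ has codimension at least two.
\end{lemma}

\begin{proof}
We bound three loci which cover the complement.

(a) \emph{The $s_j$ have a common zero.} Vanishing at a given point of
$X$ imposes $r+1$ independent linear conditions. So this locus has
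codimension at least $r$.

(b) \emph{$E_s$ is a vector bundle and $H^1(X,E_s)\neq0$.} By Serre
duality there is a nonzero map $E_s\to K_X$, that is, a nonzero
$\kappa\in H^0(X,K_X)^{r+1}$ with $\sum\kappa_js_j=0$. For a given
$\kappa$, this imposes at least $h^0(\xi)=d+1-g$ independent linear
conditions on $s$, since multiplication by a nonzero $\kappa_j$ is
injective. The line $k\kappa$ varies in a projective space of dimension
$(r+1)g-1$. So this locus has codimension at least $d+2-(r+2)g\geq2$.

(c) \emph{$E_s$ is a vector bundle with $H^1(X,E_s)=0$, but is not
stable.} Over the stack of all pairs $(E,u)$ with $H^1(X,E)=0$, the
surjections $\phi$ form an open substack of a vector bundle. Hence
$s\mapsto E_s$ is smooth at the points in question, and it suffices to
bound the codimension of the non-stable pairs. This is a standard count
(compare \cite[proof of Corollary 3.2]{Ho}). Exact sequences
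$0\to E_1\to E\to E_2\to0$ of vector bundles, with given ranks
$r_1,r_2>0$ and given slopes $\mu(E_1)\geq\mu(E_2)$, form a stack of
dimension
$$
(r_1^2+r_2^2)(g-1)-\chi(E_2^*\otimes E_1)\leq(r^2-r_1r_2)(g-1).
$$
It maps representably to the stack of all bundles of rank $r$ and degree
$d$, which is smooth of dimension $r^2(g-1)$. So the non-stable bundles
have codimension at least $(r-1)(g-1)\geq2$. The same bound holds with
fixed determinant, because tensoring by $J$ preserves stability and
permutes the determinants transitively.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:S}]
Let $W\to\sS$ be the vector bundle with fibers $\Hom(\sO_X^{r+1},E)$.
Then $U$ is the dense open substack of $W$ where $\phi$ is surjective.
Pullback from $\sS$ to $W$ is injective on functions, on $\Pic$ and on
$\Br$, because $W$ has a zero section.

A $\G_m$--gerbe is trivial exactly when it carries a line bundle of
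weight one. On a smooth stack of finite type, a line bundle on a dense
open substack always extends: take the double dual of a coherent
extension. Hence $\Br(W)\to\Br(U)$ is injective. By Lemma
\ref{lem:codim} and purity, $\Br(U)=\Br(A)=0$. Therefore $\Br(\sS)=0$.

Next, $W\setminus U$ is irreducible. Indeed, evaluation
$\Hom(\sO_X^{r+1},E)\to\Hom(k^{r+1},E_y)$ is a surjection of vector
bundles over $\sS\times X$, since $H^1(X,E(-y))=0$ for $y\in X$. The
matrices of rank less than $r$ form an irreducible variety. So the locus
in $W\times X$ where $\rank\phi_y<r$ is irreducible, and its image in
$W$ is $W\setminus U$. Now $\Pic(U)=\Pic(A)=0$, so every line bundle on
$W$ comes from a divisor supported on $W\setminus U$. Thus $\Pic(W)$ is
cyclic, and so are its subgroups $\Pic(M)\subset\Pic(\sS)$.

Finally, a regular function on $\sS$ or $M$ pulls back to a function on
$U$, which extends to a polynomial on $A$ by Lemma \ref{lem:codim}. This
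polynomial is invariant under scaling of $s$, so it is constant. As $M$
is quasiprojective of positive dimension, it follows that no positive
power of an ample line bundle on $M$ is trivial. Hence $\Pic(M)$ and
$\Pic(\sS)$ are infinite.
\end{proof}

\section{Descent of the determinant line bundle}\label{sec4}

We regard the points of $J$ as line bundles trivialized at $x$. Such
objects have no nontrivial automorphisms, so tensor product defines an
action of $J$ on the stack of vector bundles, and this action leaves the
fiber at $x$ unchanged. For $\eta\in\Gamma$ there is a unique
isomorphism $\eta^r\cong\sO_X$ respecting the trivializations. Hence
$\Gamma$ acts on $\sS$, and the restriction $\sE_x$ of the universal
bundle to $\sS\times\{x\}$ is $\Gamma$--equivariant. By \eqref{quot},
$$
\sG:=[\sS/\Gamma]\longrightarrow\sN
$$
is a $\mu_r$--gerbe, and its pullback to $M$ is $\sS$. Its Brauer class
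is $\alpha$, because $\sE_x$ descends to a bundle of weight one on $\sG$
with projectivization $\sP_x$.

Suppose that $\Gamma$ acts on a stack $\sY$ with $H^0(\sY,\sO)=k$. For
$L\in\Pic(\sY)^\Gamma$, let
$$
\partial(L)\in H^2(\Gamma,k^*)
$$
be the class of the central extension formed by the pairs
$(\eta,\,L\cong\eta^*L)$. The map $\partial$ is additive and commutes
with equivariant pullback, and $\partial(L)=0$ if and only if $L$
descends to $[\sY/\Gamma]$. By definition, $\nu=\partial(\sL_0)$. Taking
commutators gives the usual isomorphism
\begin{equation}\label{schur}
H^2(\Gamma,k^*)\cong\Hom({\textstyle\bigwedge^2}\Gamma,k^*)
\cong(\Z/r\Z)^{g(2g-1)} .
\end{equation}

The group $\Gamma$ fixes the ample generator $\sL_0$, so it acts
trivially on the infinite cyclic groups $\Pic(M)\subset\Pic(\sS)$. Since
$H^1(\Gamma,\Z)=0$, the Hochschild--Serre spectral sequence gives, for
$\sY=M$ and for $\sY=\sS$, an exact sequence
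\begin{equation}\label{HS}
\Pic(\sY)\stackrel{\partial}{\longrightarrow}H^2(\Gamma,k^*)
\longrightarrow\Br([\sY/\Gamma])\longrightarrow\Br(\sY).
\end{equation}

For a vector bundle $E$ on $X$, put
$$
\lambda(E)=\det H^1(X,E)\otimes(\det H^0(X,E))^{-1}.
$$
Let $D$ be the determinant line bundle on $\sS$, with fibers
$\lambda(E)$. Its weight is $-\chi(E)\equiv-d\pmod r$.

\begin{lemma}\label{lem:order}
The class $\partial(D)$ has order $r$.
\end{lemma}

\begin{proof}
Let $\Gamma$ act diagonally on $\sS\times J$. The family
$(E,L)\mapsto E\otimes L^{-1}$ is invariant under this action. So its
determinant line bundle $D'$, with fibers $\lambda(E\otimes L^{-1})$, is
$\Gamma$--linearized.

The determinant of cohomology is multiplicative in exact sequences.
Hence the restriction of $D'$ to $\{E\}\times J$ depends only on the
class of $E$ in $K_0(X)=\Z\oplus\Pic(X)$, which is the class of
$\sO_X^{r-1}\oplus\xi$. This restriction is therefore a fixed line
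bundle $\Theta$, and its class is $r$ times the principal polarization.
By the theorem of the square, $\Theta\in\Pic(J)^\Gamma$. The restriction
of $D'$ to $\sS\times\{\sO_X\}$ is $D$, so the seesaw theorem gives
\begin{equation}\label{box}
D'\cong D\boxtimes\Theta .
\end{equation}
Consequently $\partial(D)+\partial(\Theta)=\partial(D')=0$.

Suppose that $n\,\partial(D)=0$ with $n>0$. Then $\Theta^n$ descends to
a line bundle $Q$ on $J/\Gamma$. The isogeny $J\to J/\Gamma$ has degree
$r^{2g}$, so Riemann--Roch gives
$$
(nr)^g=\chi(\Theta^n)=r^{2g}\chi(Q).
$$
Thus $r^g$ divides $n^g$, and $r$ divides $n$. On the other hand,
$r\,\partial(D)=0$ by \eqref{schur}.
\end{proof}

Fix a generator $\Lambda$ of $\Pic(\sS)$.

\begin{corollary}\label{cor:gen}
The class $\partial(\Lambda)$ has order $r$, and the image of
$w:\Pic(\sS)\to\Z/r\Z$ is $\delta\Z/r\Z$.
\end{corollary}

\begin{proof}
Write $D=\Lambda^m$. Then $m\,\partial(\Lambda)$ has order $r$, while
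$r\,\partial(\Lambda)=0$ by \eqref{schur}. So $\partial(\Lambda)$ has
order $r$, and $m$ is prime to $r$. Since $m\,w(\Lambda)=-d$, the
elements $w(\Lambda)$ and $d$ generate the same subgroup of $\Z/r\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply \eqref{gerbe} to $\sS\to M$. We have $\Br(\sS)=0$, and the image
of $w$ is $\delta\Z/r\Z$. It follows that $\Br(M)$ is cyclic of order
$\delta$, generated by the pullback of $\alpha$. In particular,
$\tau:\Br(\sN)\to\Br(M)=\Z/\delta\Z$ is surjective and sends $\alpha$ to
$1$.

It follows also that $\Pic(M)$ has index $r/\delta$ in $\Pic(\sS)$. So
$\sL_0$ pulls back to $\Lambda^{\pm r/\delta}$, and
$$
\nu=\pm(r/\delta)\,\partial(\Lambda)
$$
has order $\delta$ by Corollary \ref{cor:gen}. Finally, \eqref{HS} for
$\sY=M$ identifies the kernel of $\tau$ with
$H^2(\Gamma,k^*)/\langle\nu\rangle$.
\end{proof}

\section{Proof of Theorem \ref{thm:alpha}}\label{sec5}

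\begin{proof}[Proof of {\rm (i)}]
A line bundle on $\sG$ pulls back to a power $\Lambda^n$ with
$n\,\partial(\Lambda)=0$. By Corollary \ref{cor:gen}, $r$ divides $n$,
so the weight is zero. Hence in the sequence \eqref{gerbe} for
$\sG\to\sN$, the map $\Z/r\Z\to\Br(\sN)$ is injective. This says that
$\alpha$ has order $r$.

Let $y\in X(k)$. The nonzero vectors of the lines $\eta_y$, for
$\eta\in\Gamma$, form a commutative extension of $\Gamma$ by $k^*$. It
splits because $k^*$ is divisible, and a splitting makes $\sE_y$
equivariant. So $\sE_y$ descends to a bundle of weight one on $\sG$ with
projectivization $\sP_y$. Therefore $\sP_y$ also represents the Brauer
class of $\sG$, which is $\alpha$.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
By Theorem \ref{thm:main}, the group $\Br(\sN)$ is generated by $\alpha$
and the image of $H^2(\Gamma,k^*)$, so it is a $\Z/r\Z$--module. By
\eqref{gerbe}, its quotient by $\langle\alpha\rangle$ is its image in
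$\Br(\sG)$, and this is the image of $H^2(\Gamma,k^*)$. So \eqref{HS}
for $\sY=\sS$ gives
$$
\Br(\sN)/\langle\alpha\rangle\cong
H^2(\Gamma,k^*)/\langle\partial(\Lambda)\rangle .
$$
An element of order $r$ in a free $\Z/r\Z$--module of finite rank is
part of a basis. By \eqref{schur}, the right side is therefore free of
rank $g(2g-1)-1$. Since $\langle\alpha\rangle$ is free of rank one,
$\Br(\sN)$ is free of rank $g(2g-1)$.

If $\tau$ splits, then $\Z/\delta\Z$ is a direct summand of this free
module. So every prime factor of $\delta$ has the same exponent in
$\delta$ as in $r$, which means that $\gcd(\delta,r/\delta)=1$.
Conversely, under this condition the element $(r/\delta)\alpha$, of
order $\delta$, maps to a generator of $\Z/\delta\Z$, and so $\tau$
splits.
\end{proof}

\end{document}
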